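\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KL}[2]{D_{\mathrm{KL}}\!\left(#1 \,\middle\|\, #2\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{Serial Depth of Mixing Binary Chains:\\ A Short Proof by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A masked diffusion model saves time by drawing several positions
independently in one round, at the price of ignoring their dependence. How
many rounds does a Markov chain need? Wen, Liang, Lu and Lin showed that,
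for the symmetric binary chain of length $n$, the best deterministic
adaptive rule uses $\log_2\log_2n+O(1)$ rounds at a fixed positive
Kullback--Leibler budget and exactly $\lceil\log_2(n+1)\rceil$ rounds at zero
error. We give a simpler, self-contained proof of the whole theorem. One
estimate evaluates the error of every rule up to constant factors. One count
then shows that a round can at most double the number of revealed positions,
apart from $O(n/\log n)$ further positions on average. The same two steps
determine the depth up to an additive constant uniformly in the error budget.
\end{abstract}

\section{Introduction}

Masked diffusion models build a sequence over several model calls, or rounds
\citep{austin2021}. In each round a rule selects some masked positions, and
the model draws them independently given the values it has already produced.
Large batches shorten the computation but distort the output, even when the
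model's conditional probabilities are exact. For a given target and error
budget, how small can the number of rounds be?

\citet{wen2026} call this number the \emph{serial depth} and determine it for
several families of targets. Their main theorem, on mixing binary chains,
says that a fixed positive budget lowers the depth from logarithmic to doubly
logarithmic, and that no rule does better by adapting to the generated values
(their Section~4.1 and Appendix~B). To our knowledge, theirs is the only
earlier proof. Its lower bound cuts the sequence into windows, finds a
dependent pair in each window by a coloring induction, bounds the mutual
information of that pair, and deduces a tail bound for the number of rounds.
Its upper bound rests on a separate entropy calculation.

We prove the same theorem by tracking a single number, the size of the
revealed set. Call two consecutive positions of a batch a \emph{collision} if
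no previously revealed position lies between them. If $m$ positions are
revealed, they can separate at most $m$ consecutive pairs of the next batch
$S$, so
\[
|S|\le m+1+\#\{\text{collisions in }S\}.
\]
There is room for only $O(n/\log n)$ collisions of length at least a constant
times $\log n$, and the error budget pays for only $O(\sqrt n)$ shorter ones
on average. The revealed set must therefore double its way from about
$n/\log n$ to $n$, which takes $\log_2\log_2n-O(1)$ rounds.

The paper makes three contributions.
\begin{itemize}
\item We show that the error of any rule equals, up to constant factors, the
expected sum of $\rho^{2d}$ over its collisions, where $d$ is the length of a
collision and $\rho$ the correlation of adjacent positions
(Proposition~\ref{prop:cost}). This estimate is the only analytic step, and it
serves for both the upper and the lower bound.
\item We replace the coloring, the windows and the tail bound by the doubling
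count above (Lemma~\ref{lem:doubling}). It holds on every trajectory and gives
the lower bounds at positive and at zero error (Theorem~\ref{thm:main}).
\item With no further ingredient, we obtain the depth for budgets that vary
with $n$ (Corollary~\ref{cor:uniform}).
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{0.15\textwidth}
>{\raggedright\arraybackslash}p{0.43\textwidth}
>{\raggedright\arraybackslash}p{0.32\textwidth}}
\hline
step & \citet{wen2026} & this paper\\
\hline
error of a rule & total correlation identity and superadditivity; two-site
law, covariance formula and Pinsker's inequality & chain rule, one-site law
and Taylor's formula (Proposition~\ref{prop:cost})\\[2pt]
lower bound & coloring induction, disjoint windows and a tail bound &
doubling (Lemma~\ref{lem:doubling}) and Jensen's inequality\\[2pt]
upper bound & entropy of the anchors, a power series and a separation lemma &
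Proposition~\ref{prop:cost}\\[2pt]
zero error & coloring induction on the whole sequence & limiting case of the
two rows above\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs. No result of \citet{wen2026} is used
in ours.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} compares the two arguments.
Section~\ref{sec:model} gives the definitions, Section~\ref{sec:cost} proves
the error estimate, and Section~\ref{sec:depth} states the depth bounds.
Section~\ref{sec:discussion} comments on their scope.
Appendix~\ref{app:proofs} contains the doubling count and completes the proofs.

\subsection{Related Work}

The argument draws on three lines of work: decompositions of the sampling
error, coarse-to-fine schedules, and rankings of paths.
\citet{benhamu2025} split the error of an adaptive rule into contributions of
its batches. Our first step is a one-coordinate form of their decomposition.
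The observation that an unseparated pair at distance $d$ costs at least a
constant times $\rho^{2d}$ is due to \citet{wen2026}.
\citet[Lemma~2]{tsui2026} bound the cost of a batch below by the mutual
informations of its consecutive positions, with equality under a Markov
condition. Proposition~\ref{prop:cost} is a two-sided, quantitative estimate
of this kind. The two facts behind it are standard: boundary fields add in an
Ising chain, and the divergence within an exponential family is a Taylor
remainder.

The schedule for the upper bound is not new. Dilated and bisection schedules
appear in \citet{luxembourg2025} and \citet{bansal2026}, and the logarithmic
spacing of the first batch is that of \citet{wen2026}.

A trajectory without collisions is a vertex ranking of the path in the sense
of \citet{iyer1988}, with earlier rounds ranked higher. In that case our count
is the familiar bound on the size of a binary tree of given height.
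\citet[Theorem~1]{tsui2026} identify the fewest zero-cost rounds with
treedepth for Markov laws that are dependent along the paths of a graph.
\citet[Theorem~10]{wen2026plan} prove a positive-error bound on trees by
finding unseparated pairs in disjoint subtrees, in the manner of the window
argument. The step that differs here is to keep the collisions as an additive
term in one global doubling recursion, so that no pair has to be located.

\section{Reveal Model and Serial Depth}\label{sec:model}

This section recalls the setting of \citet{wen2026}.
Section~\ref{sec:target} describes the target, and Section~\ref{sec:rules}
describes the rules and the two notions of depth.

\subsection{Notation and Target Law}\label{sec:target}

Let $[n]=\{1,\dots,n\}$, and write $x_A$ for the restriction of a string $x$
to $A\subseteq[n]$. Fix $0<\rho<1$. The target $p=p_\rho$ is the law of the
Markov chain $X\in\{-1,1\}^n$ that starts from a uniform sign and repeats its
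current value with probability $(1+\rho)/2$. Its $d$-step transition
probability from $s$ to $s'$ is $(1+\rho^dss')/2$. Hence, for
$i_1<\dots<i_m$,
\begin{equation}\label{eq:marginal}
p(x_{i_1},\dots,x_{i_m})
=2^{-m}\prod_{j=1}^{m-1}\bigl(1+\rho^{\,i_{j+1}-i_j}x_{i_j}x_{i_{j+1}}\bigr).
\end{equation}
In particular, every string has positive probability. All expectations are
over $x\sim p$, and errors are measured in bits by
$\KL{p}{q}=\E\log_2(p(x)/q(x))$. Subscripts on $O(\cdot)$ name the parameters
on which the constant may depend.

\subsection{Rules and Depth}\label{sec:rules}

A \emph{deterministic value-adaptive rule}, or \emph{rule} for short, is a
function $\pi$ that assigns a nonempty batch
$\pi(C,x_C)\subseteq[n]\setminus C$ to every revealed set $C\ne[n]$ and all
values $x_C$. A string $x$ determines a \emph{trajectory}
\[
C_1=\emptyset,\qquad S_t=\pi(C_t,x_{C_t}),\qquad C_{t+1}=C_t\cup S_t,
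\]
which ends at the round $R=R(x)$ with $C_{R+1}=[n]$. The sampler draws the
positions of each batch independently from their exact conditional laws, so
it outputs $x$ with probability
\begin{equation}\label{eq:q}
q_\pi(x)=\prod_{t=1}^{R}\prod_{v\in S_t}p(x_v\mid x_{C_t}).
\end{equation}

\begin{definition}[Serial depth; \citealp{wen2026}]
For $\eps\ge0$, the \emph{serial depth} $D_\eps(p)$ is the minimum of $\E R$
over all rules with $\KL{p}{q_\pi}\le\eps$. The \emph{hard-cap depth}
$\overline D_\eps(p)$ is the minimum of $\max_xR(x)$ over the same rules.
\end{definition}

Singleton batches give $q_\pi=p$, so
$1\le D_\eps(p)\le\overline D_\eps(p)\le n$. It thus suffices to bound
$D_\eps$ from below and $\overline D_\eps$ from above.

\section{The Collision Cost}\label{sec:cost}

This section expresses the error of a rule, up to constant factors, through
the positions of its batches alone.

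\begin{definition}[Collisions]
A \emph{collision} in round $t$ is a pair $u<v$ of consecutive elements of
$S_t$ with no element of $C_t$ between them. Its \emph{length} is $v-u$. The
\emph{collision cost} of the trajectory of $x$ is
\[
W(x):=\sum_{\text{collisions }(u,v)}\rho^{2(v-u)},
\]
where the sum includes all rounds.
\end{definition}

\begin{proposition}[Two-sided error estimate]\label{prop:cost}
There are constants $\alpha,\beta>0$, depending only on $\rho$, such that
every rule $\pi$ satisfies
\[
\alpha\,\E W\le\KL{p}{q_\pi}\le\beta\,\E W.
\]
\end{proposition}

\begin{proof}
Read the positions round by round, and from left to right within a round. For
$v\in S_t$, let $A_v=C_t\cup\{u\in S_t:u<v\}$ be the set read before $v$, and
let $B_v=C_t$. Then $p(x)=\prod_vp(x_v\mid x_{A_v})$, whereas
$q_\pi(x)=\prod_vp(x_v\mid x_{B_v})$ by~\eqref{eq:q}. At each step, the values
read so far determine the next position $v$ and the sets $A_v,B_v$.
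Conditioning on these values is conditioning on $X_{A_v}=x_{A_v}$, because the
rule makes the same choices up to that step on all strings that agree with $x$
on $A_v$. Averaging $\log_2(p/q_\pi)$ one step at a time therefore gives
\begin{equation}\label{eq:chain}
\KL{p}{q_\pi}=\E\sum_v\Delta_v,\qquad
\Delta_v:=\KL{p(X_v=\cdot\mid x_{A_v})}{p(X_v=\cdot\mid x_{B_v})}.
\end{equation}

Let $l<v<r$ be the elements of $A_v$ nearest to $v$ on either side. Put
$a=\rho^{v-l}x_l$ and $b=\rho^{r-v}x_r$, with the value $0$ if the element
does not exist. By~\eqref{eq:marginal}, as a function of $s=\pm1$,
\[
p(X_v=s\mid x_{A_v})\propto(1+as)(1+bs)\propto e^{\theta s},
\qquad\theta:=\artanh a+\artanh b.
\]
Define $a',b',\theta'$ in the same way from $B_v$. The two sets agree to the
right of $v$, so $b'=b$. If $v$ is not the right end of a collision, they also
have the same nearest element on the left (or none), so $\Delta_v=0$. If $v$
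is the right end of a collision of length $d$, then $|a|=\rho^d$ and
$|a'|\le\rho^{d+1}$, whence
\begin{equation}\label{eq:gap}
(1-\rho)\rho^d\le|a-a'|\le2\rho^d.
\end{equation}

With $\psi=\ln\cosh$, the law proportional to $e^{\theta s}$ is
$\frac12e^{\theta s-\psi(\theta)}$ and has mean $\psi'(\theta)$. By Taylor's
formula, for some $\xi$ between $\theta$ and $\theta'$,
\[
\Delta_v\ln2=\psi(\theta')-\psi(\theta)-\psi'(\theta)(\theta'-\theta)
=\frac{(\theta-\theta')^2}{2\cosh^2\xi}
=\frac{(\artanh a-\artanh a')^2}{2\cosh^2\xi}.
\]
Here $a,a',b\in[-\rho,\rho]$, so $|\xi|\le2\artanh\rho$, and the derivative of
$\artanh$ on $[-\rho,\rho]$ lies between $1$ and $1/(1-\rho^2)$.
Thus~\eqref{eq:gap} gives $\alpha\rho^{2d}\le\Delta_v\le\beta\rho^{2d}$ with
positive constants that depend only on $\rho$. Each position is the right end
of at most one collision, so summing in~\eqref{eq:chain} proves the claim.
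\end{proof}

\paragraph{From collisions to depth.}
The remaining problem is combinatorial. For a lower bound we show that few
rounds force a large $W$, and for an upper bound we exhibit a short schedule
with a small $W$. The revealed values play no further role.

\section{Serial Depth of Mixing Chains}\label{sec:depth}

This section states the theorem, describes the schedule that attains it, and
then lets the budget vary with $n$. The proofs are completed in
Appendix~\ref{app:proofs}.

\begin{theorem}[Mixing binary chains; \citealp{wen2026}]\label{thm:main}
Fix $0<\rho<1$ and $\eps>0$. For $n\ge2$,
\[
D_\eps(p_\rho)=\log_2\log_2n+O_{\rho,\eps}(1),\qquad
\overline D_\eps(p_\rho)=\log_2\log_2n+O_{\rho,\eps}(1).
\]
At zero error, $D_0(p_\rho)=\overline D_0(p_\rho)=\lceil\log_2(n+1)\rceil$ for
all $n\ge1$.
\end{theorem}

One family of fixed schedules gives both upper bounds. For an integer $k\ge0$
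with $2^k\le n$, the \emph{dyadic schedule} $\sigma_k$ reveals the multiples
of $2^k$, then the remaining multiples of $2^{k-1}$, and so on down to the odd
positions. It takes $k+1$ rounds, and only its first round can contain
collisions. A spacing $2^k$ of order $\log n$ makes these collisions
affordable, and a spacing larger than $n/2$ removes them.

The constants of Proposition~\ref{prop:cost} do not depend on $\eps$. The same
proof therefore interpolates between the two regimes of the theorem.

\begin{corollary}[All error budgets]\label{cor:uniform}
Let $L=\min\{n,\log_2(2+n/\eps)\}$, with $L=n$ for $\eps=0$. Uniformly in
$n\ge1$ and $\eps\ge0$, both $D_\eps(p_\rho)$ and $\overline D_\eps(p_\rho)$
equal $\log_2L+O_\rho(1)$.
\end{corollary}

For example, any budget $\eps=n^{-c}$ with fixed $c>0$ still permits
$\log_2\log_2n+O_{\rho,c}(1)$ rounds. The depth comes within a constant of its
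zero-error value only when the budget is exponentially small in $n$.

\section{Discussion}\label{sec:discussion}

The term $\log_2\log_2n$ is the number of doublings that lead from $n/\log n$
to $n$. The starting point $n/\log n$ is the order of the number of positions
that one round can reveal almost for free. The dyadic schedule takes this free
start and then doubles in every round, and the lower bound says that no rule
can do substantially better at either stage. Adaptivity needs attention only
in the chain rule~\eqref{eq:chain}, since all other estimates hold trajectory
by trajectory.

The proof uses that the conditional probabilities of the chain stay away from
$0$ and $1$, and its constants deteriorate as $\rho\to1$. It does not address
the other families studied by \citet{wen2026}. Like their theorem, it concerns
deterministic rules; on other targets, randomizing the schedule can reduce the
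number of rounds substantially \citep{wu2026}.

\appendix

\section{Proofs for Mixing Binary Chains}\label{app:proofs}

\begin{lemma}[Doubling]\label{lem:doubling}
For every rule, every string $x$ and every real $\ell>0$,
\[
n+1\le2^{R(x)}\Bigl(1+\frac n\ell+\rho^{-2\ell}\,W(x)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $M=n/\ell+\rho^{-2\ell}W(x)$. Each round has at most $M$ collisions.
Indeed, their lengths sum to less than $n$, so at most $n/\ell$ of them have
length at least $\ell$, and each of the others contributes at least
$\rho^{2\ell}$ to $W(x)$. Of the $|S_t|-1$ consecutive pairs in $S_t$, at most
$|C_t|$ enclose an element of $C_t$, and the rest are collisions. Hence
$|S_t|\le|C_t|+1+M$, that is,
\[
|C_{t+1}|+1+M\le2\,\bigl(|C_t|+1+M\bigr).
\]
As $|C_1|=0$ and $|C_{R+1}|=n$, this gives $n+1+M\le2^R(1+M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Lower bound.} Let $\KL{p}{q_\pi}\le\eps$, so that
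$\E W\le\eps/\alpha$ by Proposition~\ref{prop:cost}. Taking logarithms in
Lemma~\ref{lem:doubling} and applying Jensen's inequality gives
\begin{equation}\label{eq:lower}
\E R\ge\log_2(n+1)
-\log_2\Bigl(1+\frac n\ell+\frac\eps\alpha\,\rho^{-2\ell}\Bigr).
\end{equation}
Take $\ell=\ln n/(4\ln(1/\rho))$, so that $\rho^{-2\ell}=\sqrt n$. The
argument of the last logarithm is then $O_{\rho,\eps}(n/\log n)$, and
$\E R\ge\log_2\log_2n-O_{\rho,\eps}(1)$.

\smallskip\noindent
\textbf{Upper bound.} In a round $t\ge2$, the schedule $\sigma_k$ reveals the
odd multiples of $2^{k+1-t}$. Any two of them enclose an even multiple, which
was revealed earlier. All collisions thus occur in the first round, and on
every trajectory
\begin{equation}\label{eq:dyadic}
W=\bigl(\lfloor n/2^k\rfloor-1\bigr)\rho^{2^{k+1}}\le n\rho^{2^{k+1}}.
\end{equation}
Let $k\ge0$ be the least integer with $\beta n\rho^{2^{k+1}}\le\eps$. Then
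$k=\log_2\log_2n+O_{\rho,\eps}(1)$, so $2^k\le n$ for all large $n$. By
Proposition~\ref{prop:cost}, $\sigma_k$ meets the budget, and it uses $k+1$
rounds on every string. The finitely many remaining $n$ are covered by
$\overline D_\eps\le n$.

\smallskip\noindent
\textbf{Zero error.} If $\KL{p}{q_\pi}=0$, then $\E W=0$, so $W(x)=0$ for
every $x$ by full support. Letting $\ell\to\infty$ in
Lemma~\ref{lem:doubling} gives $2^{R(x)}\ge n+1$, that is,
$R(x)\ge\lceil\log_2(n+1)\rceil$ for every $x$. Conversely, for
$k=\lfloor\log_2n\rfloor$ we have $W=0$ in~\eqref{eq:dyadic}, so $\sigma_k$ is
exact. It uses $k+1=\lceil\log_2(n+1)\rceil$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Theorem~\ref{thm:main} covers $\eps=0$. Let $\eps>0$ and $y=2+n/\eps$. The
least $k\ge0$ with $\beta n\rho^{2^{k+1}}\le\eps$ satisfies
$2^k=O_\rho(\log y)$. The dyadic schedule with index
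$\min\{k,\lfloor\log_2n\rfloor\}$ meets the budget and uses at most
$\log_2L+O_\rho(1)$ rounds.

For the lower bound we may assume $\eps\le n$, since otherwise $L<2$. Then
$\eps/n\le3/y$. Choosing $\ell=\ln y/(4\ln(1/\rho))$ in~\eqref{eq:lower} gives
\[
\E R\ge-\log_2\Bigl(\frac1n+\frac1\ell+\frac3{\alpha\sqrt y}\Bigr),
\]
and each of the three terms in parentheses is $O_\rho(1/L)$.
\end{proof}

\end{document}
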